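\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[4]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\p}{\mathfrak p}
\newcommand{\ve}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[Companion Nahm sums of type $D_r$]{Counterexamples to the Sun--Wang Conjecture on Companion Nahm Sums of Type $D_r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be the inverse Cartan matrix of type $D_r$. Sun and Wang conjectured that there are $r-1$ nonzero vectors $B$ for which the Nahm sum $f_{A,B,C}$ is modular and is expressed by the characters of a supersymmetric minimal model. Wang and Wang found about half of this number. We show that the conjecture is false, even if only modularity is required: for $r=9$ exactly six nonzero vectors give a modular Nahm sum. The conjecture as stated fails for infinitely many $r$. When $2r+1$ is a prime greater than $1600$, we determine all $B$ for which the sum is a linear combination of the characters. The list contains one new family, for which we prove an identity of Rogers--Ramanujan type in every even rank.
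\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}
The Rogers--Ramanujan identities
\[
\sum_{n\ge0}\frac{q^{n^2}}{(q)_n}=\frac1{(q,q^4;q^5)_\infty},\qquad
\sum_{n\ge0}\frac{q^{n^2+n}}{(q)_n}=\frac1{(q^2,q^3;q^5)_\infty}
\]
come as a pair: the two sums differ only in a linear term, and together they give both characters of a minimal model. As usual, $q=e^{2\pi i\tau}$ with $\operatorname{Im}\tau>0$, $(a)_n=(a;q)_n=\prod_{0\le k<n}(1-aq^k)$, and several arguments stand for a product.

Nahm \cite{Nahm} asked for which rational triples $(A,B,C)$, with $A$ a positive definite $r\times r$ matrix, the series
\[
f_{A,B,C}(q)=\sum_{n\in\Z_{\ge0}^r}\frac{q^{\frac12n^{\rm T}An+n^{\rm T}B+C}}{(q)_{n_1}\cdots(q)_{n_r}}
\]
is \emph{modular}, that is, a modular function for a congruence subgroup. (Allowing all subgroups of finite index changes nothing, by \cite{CDT}.) Zagier \cite{Zagier} answered the question for $r=1$, and Hakimoglu-Brown \cite{HB} has recently given a classification for $r=2$. In higher rank it is difficult to find the admissible vectors $B$ even for one fixed matrix; see Keegan and Nahm \cite{KN}.

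From now on, $A$ is the inverse Cartan matrix of type $D_r$, and $N=2r+1$. Sun and Wang \cite{SW} related $A$ to the supersymmetric minimal model ${\rm SM}_{\rm eff}(8r+4,2)$. Its Neveu--Schwarz and Ramond characters are, for $0\le l<2N$,
\[
\chi_l=\frac{q^{l^2/16N}(q^{N-l/2},q^{N+l/2},q^{2N};q^{2N})_\infty}{(q)_\infty}\times
\begin{cases}q^{-1/16}(-q^{1/2})_\infty,&l\text{ odd},\\ (-q)_\infty,&l\text{ even}.\end{cases}
\]
They conjectured a formula for the Nahm sum with $B=0$ in terms of the $\chi_l$. They also conjectured that \emph{there are $r-1$ nonzero vectors $B$ whose Nahm sums are modular and have similar expressions in the $\chi_l$} (we follow the formulation in \cite{WW}). L.~Wang and S.~Wang \cite{WW} proved the first conjecture and constructed $\lfloor(r+4)/2\rfloor$ modular Nahm sums. They left open the problem of finding the remaining $\lfloor(r-3)/2\rfloor$. We show that in general these do not exist.

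It is convenient to use the standard basis $\epsilon_1,\dots,\epsilon_r$ of $\Q^r$. The simple roots are $a_i=\epsilon_i-\epsilon_{i+1}$ $(i<r)$ and $a_r=\epsilon_{r-1}+\epsilon_r$. The dual basis $\omega_1,\dots,\omega_r$ generates $\Lambda=\Z^r\cup(\Z+\frac12)^r$. With $\lambda=\sum n_i\omega_i$ and $b=\sum B_ia_i$, the sum $f_{A,B,0}$ becomes
\begin{equation}\label{F}
F_b=\sum_{\substack{\lambda\in\Lambda\\ \lambda_1\ge\dots\ge\lambda_{r-1}\ge|\lambda_r|}}
\frac{q^{|\lambda|^2/2+b\cdot\lambda}}{(q)_{\lambda_1-\lambda_2}\cdots(q)_{\lambda_{r-1}-\lambda_r}(q)_{\lambda_{r-1}+\lambda_r}}.
\end{equation}
We call $b\in\Q^r$ modular if $q^CF_b$ is modular for some $C\in\Q$. The sum is unchanged by $b_r\mapsto-b_r$. We nevertheless count such vectors separately, which can only favor the conjecture. The vectors of \cite{WW} and their mirror images are
\begin{align}
&\epsilon_{r-1}+\epsilon_{r-3}+\dots+\epsilon_{r+1-2\mu}\qquad(0\le\mu\le r/2),\label{L1}\\
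&b^\pm=\tfrac12\sum_{j<r}(-1)^{r-1-j}\epsilon_j\pm\tfrac12\epsilon_r.\label{L2}
\end{align}
There is one more family.

\begin{theorem}\label{thm-new}
For even $r\ge4$ we have
\[
q^{1/N}F_{b^\pm-\epsilon_2}=2\chi_4+\chi_{N-4}+\chi_{N+4}.
\]
\end{theorem}

Let $\mathcal L_r$ consist of the vectors \eqref{L1} and \eqref{L2} and, if $r$ is even, $b^\pm-\epsilon_2$. It has $(r+3)/2$ nonzero elements for odd $r$, and $r/2+4$ for even $r$.

\begin{theorem}\label{thm-9}
For $r=9$, a vector $b\in\Q^9$ is modular if and only if $b\in\mathcal L_9$. Thus there are exactly six nonzero modular vectors, whereas the conjecture requires eight.
\end{theorem}

This is the first case of a general result. Let $h_N^+$ be the class number of $\Q(\cos\frac{\pi}N)$. Let $\kappa(r)$ be the number of integers $k\equiv r\pmod2$ with $(r+1)/2<k<(3r+1)/4$. Then $\kappa(r)<(r+7)/8$ and $\kappa(9)=0$.

\begin{theorem}\label{thm-main}
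Let $N=2r+1\ge19$ be prime. Consider the modular vectors $b\in\Q^r$ for which at least one of the following holds:
\begin{enumerate}
\item[(i)] $4\nmid r$ and $h_N^+=1$;
\item[(ii)] $4\nmid r$ and $b\in\Lambda$;
\item[(iii)] $q^CF_b$ is a linear combination of the $\chi_l$.
\end{enumerate}
At most $2\kappa(r)$ of them lie outside $\mathcal L_r$. If $N>1600$, none of them does.
\end{theorem}

\begin{corollary}\label{cor}
Let $r\ge9$, $r\ne14,18$, and let $2r+1$ be prime. Then fewer than $r-1$ nonzero vectors give a linear combination of the $\chi_l$. If moreover $r\le75$ and $4\nmid r$, then fewer than $r-1$ nonzero vectors are modular.
\end{corollary}

We do not classify the modular vectors for composite $N$, since the proof uses the independence of cyclotomic units.

Like Zagier \cite{Zagier} and Vlasenko and Zwegers \cite{VZ}, we obtain necessary conditions from the expansion at $q=1$. Only two terms are needed. The first is a product of powers of sines. The Serre--Stark theorem forces it to be a quotient of two sines, and this leaves about $r$ possibilities for $(b_1,\dots,b_{r-1})$. The second term has to be rational, and we test this by comparing it with the average of its Galois conjugates.

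Section \ref{sec-pre} collects known facts. In Section \ref{sec-new} we prove Theorem \ref{thm-new} and a growth estimate by means of Bailey pairs. In Section \ref{sec-asy} we compute the two terms of the expansion, and in Section \ref{sec-proof} we prove the remaining results.

\section{Preliminaries}\label{sec-pre}
By \cite[Theorems 1.2 and 1.3]{WW}, the vectors \eqref{L1} and \eqref{L2} are modular. More precisely, with $C_0=-r/(8N)$ we have
\begin{equation}\label{WW}
q^{C_0}F_0=\chi_1+\chi_{2N-1}+2\chi_{2r},
\end{equation}
and the constant belonging to $b=\epsilon_{r-1}$ is $C_0+1/(2N)$. Shifting $\lambda$ by $\omega_i$ in \eqref{F} gives the usual recurrences
\begin{equation}\label{rec}
F_b-F_{b+a_i}=q^{|\omega_i|^2/2+b\cdot\omega_i}F_{b+\omega_i}.
\end{equation}

Put
\[
\theta=\frac\pi{2N},\quad s_m=\sin m\theta,\quad S_m=2s_m,\quad t_m=\cot m\theta,\quad t=t_{2r}=\tan\theta .
\]
We will often use
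\begin{equation}\label{trig}
t_1t=t_rt_{r+1}=1,\qquad t_1-t=2t_2,\qquad t_r-t_{r+1}=2t .
\end{equation}
Let $q=e^{-\ve}$ with $\ve\to0^+$. Jacobi's triple product identity and Poisson summation give
\begin{equation}\label{chi}
\frac{(q)_\infty}{(-q)_\infty}\sim2\sqrt{\frac\pi\ve}\,e^{-\frac{\pi^2}{4\ve}},\qquad
\chi_l\sim\frac{c_l}{\sqrt N}\,e^{\frac{\pi^2(N-1)}{4N\ve}},
\end{equation}
where $c_l=\cos(l\theta/2)$ for even $l$ and $c_l=\sqrt2\cos(l\theta/2)$ for odd $l$. Note that
\begin{equation}\label{cl}
c_1+c_{2N-1}+2c_{2r}=4s_{r+1},\qquad c_l\in\Z s_k+\Z s_{N-k}\ \text{ if }l\equiv\pm2k\!\!\pmod N.
\end{equation}

Let $x\in(0,1)^r$ be the unique solution of $1-x_i=\prod_jx_j^{A_{ij}}$, and let $w_i=x_i/(1-x_i)$. Laplace's method \cite[Section 2]{VZ}, \cite{GZ} shows that
\begin{equation}\label{asy}
F_b/F_0=K(b)\big(1+P(b)\ve+O(\ve^2)\big),\qquad K(b)=\prod_ix_i^{B_i},
\end{equation}
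where $P(b)$ is the sum of $\frac12b^{\rm T}H^{-1}b$ and a linear form in $b$, and $H=I+\sum_iw_ia_ia_i^{\rm T}$. Asymptotically, the whole sum comes from the terms with $q^{n_i}=x_i+o(1)$. There the ratio of neighboring terms tends to $1$, so each of the two cosets of $\Z^r$ in $\Lambda$ contributes asymptotically half of $F_b$.

If $q^CF_b$ is modular, we may compare \eqref{asy} with the expansions at the cusp $0$. Their coefficients lie in a cyclotomic field \cite[Chapter 6]{Shimura}. Hence
\begin{equation}\label{nec}
K(b)\text{ lies in a cyclotomic field},\qquad P(b)=C-C_0\in\Q .
\end{equation}
We also need the theorem of Serre and Stark \cite{SS}: a holomorphic modular form of weight $1/2$ on a congruence subgroup is a finite sum of series $\sum_{l\in\Z}\psi(l)q^{cl^2}$, with $c\in\Q_{>0}$ and $\psi$ even and periodic.

For the rest of this section, $N\ge19$ is prime. The field $\F=\Q(\cos2\theta)$ has degree $r$ and is ramified only at $(N)=\p^r$. For odd $m$ with $0<m<N$, the number $S_m$ is a unit of $\F$. For even $m$ in this range, $S_m\notin\F$, while $S_m/S_2$ is a unit of $\F$ and $S_m^2$ generates $\p$. The units $S_{2j}/S_2$ $(2\le j\le r)$ are multiplicatively independent, and together with $-1$ they generate a subgroup of index $h_N^+$ in the unit group \cite[Theorem 8.2]{Washington}. We write $\delta_1,\dots,\delta_{r+1}$ for the standard basis of $\Q^{r+1}$.

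\begin{lemma}\label{lem-units}
Let $1\le k_1<r$, and put $k_{i+1}=N-2k_i$ as long as $2k_i>r+1$. This gives distinct numbers $k_1,\dots,k_\nu$ in $[1,r-1]$, with $2^{\nu-1}<N$ and
\begin{equation}\label{tent}
S_{N-k_1}=\frac{S_{2k_\nu}}{S_{k_1}\cdots S_{k_\nu}}.
\end{equation}
The vectors $e\in\Q^{r+1}$ with $\prod_{m\le r+1}S_m^{e_m}=1$ are the multiples of $\rho=\delta_1-\delta_2+\delta_r+\delta_{r+1}$.
\end{lemma}
\begin{proof}
We have $0<2^{i-1}|3k_1-N|=|3k_i-N|<N$ and $S_{N-k}=S_{2k}/S_k$. This proves the first assertion. Hence the group generated by $S_1,\dots,S_{r+1}$ contains the $r$ independent numbers $S_2,S_4,\dots,S_{2r}$. Finally, $S_1S_rS_{r+1}=S_2$.
\end{proof}

For $0<m,m'<N$ the product $t_mt_{m'}$ lies in $\F$. Its conjugates arise by replacing $\theta$ with $j\theta$, where $\gcd(j,2N)=1$. We write $\av{\cdot}=\frac1r{\rm Tr}_{\F/\Q}$. The classical sums of $\tan^2$ and $\cot^2$ give
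\begin{equation}\label{means}
\av{t_m^2}=N\quad(m\text{ odd}),\qquad\av{t_m^2}=(N-2)/3\quad(m\text{ even}).
\end{equation}
The conjugates of $s_1$ are $s_1,-s_3,s_5,\dots,\pm s_{N-2}$, so $\av{1/s_1}>0$. Therefore
\begin{equation}\label{pos}
\av{t_kt_{N-2k}}=1+\av{1/s_{N-2k}}>1\qquad(0<k\le r,\ k\equiv r\!\!\pmod2).
\end{equation}
For odd $k$ we have $t_k=\tan(kr\pi/N)$. Parseval's identity, applied to $\tan\frac{\pi a}N=\sum_{j=1}^{N-1}(-1)^{j+1}\sin\frac{2\pi aj}N$, gives
\[
\av{t_1t_k}=\frac N{N-1}\sum_{j=1}^{N-1}(-1)^{\lfloor jk/N\rfloor}.
\]
If $N/3<k<N/2$, each exponent $0,\dots,k-1$ occurs two or three times. Hence
\begin{equation}\label{hardy}
\av{t_1t_k}\le\frac{N(N-2k+1)}{N-1}\qquad(k\text{ odd},\ N/3<k<N/2).
\end{equation}

\section{A new identity and a growth estimate}\label{sec-new}
The Bailey pairs in this section go back to Slater \cite{Slater}. The way of iterating them is that of \cite{BIS,WW}, written so that both cosets in \eqref{F} are treated together. Let $n\in\frac12\Z_{\ge0}$, and let $i,j,k$ run over numbers congruent to $n$ modulo $1$. Put
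\[
W_j(n)=\frac1{(q)_{n-j}(q)_{n+j}},\qquad p_c(n)=\frac1{(-q^{n+c})_\infty},\qquad I_c=\sum_jq^{j^2/2+cj}W_j,
\]
where $W_j(n)=0$ for $|j|>n$, and define
\[
(T_c\phi)(n)=\sum_{0\le k\le n}\frac{q^{k^2/2+ck}}{(q)_{n-k}}\phi(k).
\]
The part of $F_b$ with $\lambda_1\equiv n\pmod 1$ is then
\begin{equation}\label{chain}
(q)_\infty\lim_{n\to\infty}(T_{b_1}\cdots T_{b_{r-1}}I_{b_r})(n).
\end{equation}
The $q$-Chu--Vandermonde sum gives, for $c\in\{0,\pm\frac12\}$,
\begin{equation}\label{step}
T_c(p_{1/2-c}W_j)=q^{j^2/2}(q^{j/2}+q^{-j/2})^{-2c}\,p_{1/2+c}W_j .
\end{equation}
Next, $q^{n-j}(W_j-q^{2j+1}W_{j+1})=W_j-W_{j+1}$. By telescoping we get a form of the Bailey lattice \cite{AAB}: for $j\ge0$,
\begin{equation}\label{lattice}
\begin{split}
q^{-n}W_j&=\sum_{i\ge j}q^{-i}(W_i-q^{2i+1}W_{i+1}),\\
q^nW_j&=\sum_{i\ge j}q^{i^2-j^2+i}(W_i-W_{i+1}).
\end{split}
\end{equation}
The first formula and the Durfee identity $\sum_nq^{n^2}W_j(n)=q^{j^2}/(q)_\infty$ imply
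\begin{equation}\label{durfee}
\sum_nq^{n^2-n}W_j(n)=\frac{q^{j^2}(q^j+q^{-j})}{(q)_\infty}.
\end{equation}

\begin{lemma}\label{lem-seed}
Let $\gamma=2(-q)_\infty$ if $n\in\Z$, and $\gamma=\sqrt2\,q^{-1/16}(-q^{1/2})_\infty$ otherwise. Then
\begin{align}
I_{1/2}&=\gamma\,p_0\sum_j\cos\tfrac{\pi j}2\;q^{3j^2/4+j/2}W_j,\label{seed1}\\
I_0&=2q^{1/16}(-q)_\infty\,p_{1/2}\sum_j\cos(\tfrac{\pi j}2+\tfrac\pi4)\,q^{3j^2/4+j/4}W_j\qquad(n\notin\Z).\label{seed2}
\end{align}
\end{lemma}
\begin{proof}
Denote the two sums, for all $n$, by $U(n)/(q)_{2n}$ and $V(n)/(q)_{2n}$. Apply the rule ${2n\brack n+j}={2n-1\brack n+j}+q^{n-j}{2n-1\brack n+j-1}$ for Gaussian coefficients, and use the symmetry $j\mapsto-j$. We get
\[
U(n)=q^{-1/16}(1+q^n)V(n-\tfrac12),\qquad V(n)=q^{1/16}U(n-\tfrac12).
\]
So $U/p_1$ and $V/p_{1/2}$ are invariant under $n\mapsto n+1$. By the $q$-binomial theorem, so is $(q)_{2n}I_c/(p_{1/2+c}\,p_{1/2-c})$. It remains to check $n=0$ and $n=\frac12$, which is immediate.
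\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-new}]
We take $b=b^+-\epsilon_2=(\frac12,-\frac32,\frac12,-\frac12,\dots,\frac12,\frac12)$. By \eqref{seed1} and \eqref{step},
\[
T_{b_3}\cdots T_{b_{r-1}}I_{1/2}=\gamma\,p_1\sum_j\cos\tfrac{\pi j}2\,\frac{q^{(N-4)j^2/4+j/2}}{q^{j/2}+q^{-j/2}}W_j
=\frac{\gamma\,p_1}2\sum_j\cos\tfrac{\pi j}2\;q^{(N-4)j^2/4}W_j .
\]
For $\lambda_2=n$, Euler's identity evaluates the sum over $\lambda_1$ as $q^{n(n+1)/2}/p_1(n)$. By \eqref{durfee}, each coset therefore contributes
\[
\frac\gamma{(q)_\infty}\sum_j\cos\tfrac{\pi j}2\;q^{Nj^2/4+j}.
\]
Put $j=2m$ in the integral case and $j=2m\pm\frac12$ in the other, and apply the triple product identity.
\end{proof}

For $b\in\Lambda$, let $G_b$ be the part of \eqref{F} with $\lambda+b\in(\Z+\frac12)^r$.

\begin{lemma}\label{lem-growth}
For each $b\in\Lambda$ there is an $M$ such that
\[
\frac{(q)_\infty}{(-q)_\infty}G_b=O\big((1-|q|)^{-M}\big)\qquad(|q|\to1).
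\]
\end{lemma}
\begin{proof}
The $G_b$ also satisfy \eqref{rec}. For $i=r$ this relation connects the last coordinates $b_r$, $b_r+\frac12$ and $b_r+1$. So we may assume that $b_r=c\in\{0,\frac12\}$.

Let $\mathcal B$ be the space of sequences $\sum_{j\ge0}z_j(q)W_j(n)$ such that, for some $M$,
\[
|z_j(q)|\le M(j+1)^M|q|^{-Mj}(1-|q|)^{-M}\qquad(\tfrac12\le|q|<1).
\]
By \eqref{lattice}, $\mathcal B$ is stable under multiplication by $q^{\pm n}$. Since $b_i\equiv c\pmod1$, formula \eqref{step} shows that $T_{b_i}$ maps $p_{1/2-c}\mathcal B$ into $p_{1/2+c}\mathcal B$. The latter space is contained in the former, because $p_1=(1+q^n)p_0$. On the coset that defines $G_b$, Lemma \ref{lem-seed} gives $I_c\in(-q)_\infty p_{1/2-c}\mathcal B$. Hence \eqref{chain} yields
\[
G_b=\frac{(-q)_\infty}{(q)_\infty}\sum_{j\ge0}z_j(q)q^{j^2/2},
\]
with $z_j$ bounded as above. The estimate follows.
\end{proof}

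\section{The expansion at $q=1$}\label{sec-asy}
Put $\beta_m=b_m$ for $1\le m\le r-1$, and $\beta_m=0$ for all other $m$. Define
\[
e_m=\beta_m-\beta_{m-2},\qquad\alpha_m=\beta_m+\beta_{m-1}=e_1+\dots+e_m .
\]
The vector $e\in\Q^{r+1}$ determines $b_1,\dots,b_{r-1}$. Its entries of odd index have sum zero, and so do those of even index. We also put
\[
g_{mm'}=\min(m,m')-\frac{2mm'}N,\qquad X(e)=\sum_{m,m'}g_{mm'}e_me_{m'}t_mt_{m'},\qquad h(z)=z^2-z .
\]
All such sums run from $1$ to $r+1$.

\begin{lemma}\label{lem-P}
We have $K(b)=\prod_mS_m^{e_m}$ and
\begin{equation}\label{P}
\begin{split}
8P(b)={}&X(e)-\sum_me_m\Big(g_{mm}(1+t_m^2)+\frac{2m}Nt_mt_{r+1}\Big)\\
&+\sum_m\alpha_m^2-Y+4b_r^2\,t\,t_r,
\end{split}
\end{equation}
where
\[
Y=\sum_mt_m\Big(t_1\big(h(\alpha_m)-h(\alpha_{m-1})\big)-t\big(h(\beta_m)-h(\beta_{m-2})\big)\Big).
\]
\end{lemma}
\begin{proof}
(1) \emph{The leading term.} Write $x_j=y_j/y_{j+1}$ for $j<r$ and $x_r=y_{r-1}y_r$, so that $K(b)=\prod y_j^{b_j}$. By symmetry $y_r=1$, and the equations for $x$ become
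\begin{equation}\label{nahm}
\begin{gathered}
1-x_1=y_1,\qquad1-x_j=y_j(1-x_{j-1})\quad(2\le j\le r-2),\\
(1-y_{r-1})^2=y_{r-1}(1-x_{r-2}).
\end{gathered}
\end{equation}
Regard $\theta$ and $\eta$ for a moment as variables, and put $\sigma_j=\sin(j\theta+\eta)$ and $y_j=\sigma_j/\sigma_{j+2}$ for $j<r$. Then $1-x_j=s_1s_2/(\sigma_{j+1}\sigma_{j+2})$ for $j\le r-2$. So the middle equations hold identically, the first holds if $\eta=0$, and the last holds if $N\theta+2\eta=\pi/2$. Thus $y_j=s_j/s_{j+2}$, which gives the formula for $K(b)$. Moreover
\[
w_j=\frac{s_js_{j+3}}{s_1s_2}\quad(j\le r-2),\qquad 1-x_{r-1}=1-x_r=2s_1 .
\]

(2) \emph{The quadratic part.} The matrix $H$ consists of a tridiagonal block of size $r-1$ and the entry $H_{rr}=1/s_1-1=1/(t\,t_r)$. The rows of the block are the linearizations of \eqref{nahm} in the variables $\log y_j$. Differentiating $\log y_j$ with respect to $\theta$ and $\eta$, we obtain
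\[
\phi_j=jt_j-(j+2)t_{j+2},\qquad\psi_j=t_j-t_{j+2}=\frac{s_2}{s_js_{j+2}}.
\]
Hence $\phi$ is annihilated by all rows but the last, and $\psi-\frac2N\phi$ by all rows but the first. From $\phi_j/\psi_j=j+1-s_{2j+2}/s_2$ we find $w_j(\phi_{j+1}\psi_j-\phi_j\psi_{j+1})=4$. Therefore
\[
4(H^{-1})_{jk}=\phi_j\Big(\psi_k-\frac2N\phi_k\Big)\qquad(j\le k\le r-1).
\]
Comparing coefficients of $\beta_j\beta_k$, we get
\[
4b^{\rm T}H^{-1}b=X(e)-2\sum_j\beta_j^2t_jt_{j+2}-2\sum_j\beta_j\beta_{j+1}t_{j+1}t_{j+2}+4b_r^2\,t\,t_r .
\]
Since $t_jt_{j+k}=t_k(t_j-t_{j+k})-1$ and $2t_2=t_1-t$, this is the quadratic part of \eqref{P}.

(3) \emph{The linear part.} Denote the right side of \eqref{P} by $8\tilde P(b)$. By (2) and symmetry, $P(b)-\tilde P(b)=\sum_{j<r}\ell_jb_j$ for some real $\ell_j$. For $1\le a<a'\le r+1$ of opposite parity, let $b(a,a')$ be the vector with $b_r=0$ and $e=\delta_a+\delta_{a'}-\delta_r-\delta_{r+1}$. Fix $i\le r-2$, and for a function $Z(a,a')$ put
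\[
D[Z]=s_{i+1}s_{i+2}Z(i+1,i+2)-s_is_{i+3}Z(i,i+3)-s_1s_2Z(1,2).
\]
The coefficient of $\ve$ in \eqref{rec}, with $b=b(i+1,i+2)$, gives $D[8P]=-4is_1s_2$.

On the other hand,
\begin{align*}
8\tilde P(b(a,a'))={}&2at_at_{a'}-2a-4a'-2t_1t_{a'}-\tfrac2N(2aa't_at_{a'}-a^2-a'^2)\\
&-\tfrac2Nt_r(at_a+a't_{a'})+\text{constant}.
\end{align*}
(For $a'=r+1$, the terms $X(e)$, $\sum\alpha_m^2$ and $-Y$ deviate from their generic expressions by $2$, $2$ and $-4$, by \eqref{trig}. So the formula persists.) The identity $s_{i+1}s_{i+2}=s_is_{i+3}+s_1s_2$ and its first two derivatives in $\theta$ show that $D$ kills the last three terms. Directly,
\[
D[t_{a'}]=0,\quad D[at_at_{a'}]=D[a']=is_1s_2-s_is_{i+3},\quad D[a]=is_1s_2+s_is_{i+3}.
\]
So $D[8\tilde P]=-4is_1s_2$ as well. This means that
\[
w_i(\ell_{i+1}-\ell_i)=\ell_1+\dots+\ell_i\qquad(1\le i\le r-2).
\]
Hence the $\ell_j$ are either all zero or all nonzero. Finally, \eqref{P} gives $\tilde P(\epsilon_{r-1})=1/(2N)$. This equals $P(\epsilon_{r-1})$ by \eqref{nec}, so $\ell_{r-1}=0$.
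\end{proof}

\begin{lemma}\label{lem-E}
Let $N\ge19$ be prime. Suppose that
\begin{equation}\label{ed}
e=d-\delta_{r+1}+\tfrac\nu2\rho,\qquad d\in\Z^{r+1},\quad d_1=0,\quad\nu\in\Z .
\end{equation}
Then $8P(b)\equiv\frac12(4b_r^2-\nu)t_r^2+E\pmod\Q$, where
\begin{align}
E&=h(\nu)t_1t_r+X(d)-\sum_mg_{mm}d_mt_m^2-t_1\sum_mu_mt_m+t\sum_mv_mt_m,\label{E}\\
u_m&=h(d_1+\dots+d_m)-h(d_1+\dots+d_{m-1}),\nonumber\\
v_m&=h(d_m+d_{m-2}+\cdots)-h(d_{m-2}+d_{m-4}+\cdots)+(1-(-1)^m)\nu d_m .\nonumber
\end{align}
If $P(b)\in\Q$, then $e$ determines $b_r^2$, and we have $b\in\Lambda$ and $32NP(b)\in\Z$.
\end{lemma}
\begin{proof}
We calculate modulo $\Q$, using \eqref{trig}. Put $z=\nu/2$, $\Sigma=t_r+t_{r+1}$ and $e'=d+z\rho$. As $g_{m,r+1}=-m/N$, the first line of \eqref{P} is congruent to $X(e')-\sum g_{mm}e'_mt_m^2$. The sum $\sum_{m'}g_{mm'}\rho_{m'}t_{m'}$ equals $t+t_2$ for $m=1$, $t$ for $2\le m\le r$, and $t-t_r$ for $m=r+1$. So the first line is congruent to
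\[
X(d)-\sum g_{mm}d_mt_m^2+\nu t\sum d_mt_m+z^2(2t_2^2+t\Sigma)-z(t_1^2-2t_2^2+t\Sigma).
\]

The sum $Y$ consists of the increments of $h$ along the jumps of $\alpha$ and $\beta$, and jumps with the same index may be made one at a time. We make first the jumps of $z(\delta_1-\delta_2)$, then those of $d$, and then those of $z\delta_r+(z-1)\delta_{r+1}$. This moves $d_{r+1}$ ahead of a jump with index $r$, which changes $Y$ only by a rational multiple of $t_1(t_r-t_{r+1})=2$. The three groups contribute
\begin{gather*}
\tfrac12h(z)t_1^2+\tfrac12h(-z)t^2,\qquad t_1\sum u_mt_m-t\sum(v_m-\nu d_m)t_m,\\
-h(\nu)t_1t_r+z^2t\Sigma+2zt^2 .
\end{gather*}
The congruence now follows from $4t_2^2\equiv t_1^2+t^2$, $\Sigma+2t=2t_r$ and $2t\,t_r\equiv t_r^2$.

Suppose that $P(b)\in\Q$. Since $t_r^2$ is irrational, $e$ determines $b_r^2$. The number $E$ is a combination of products $t_mt_{m'}$ with coefficients in $\frac2N\Z$, and
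\[
t_mt_{m'}+1=\frac{4\cos((m-m')\theta)}{S_mS_{m'}}\in2\p^{-1}.
\]
So $E$ differs from each of its conjugates by an element of $\frac4N\p^{-1}$. Now $t_{r-2}^2$ is conjugate to $t_r^2$, and the difference $4S_2S_{2r-2}/(S_{r-2}S_r)^2$ generates $4\p$ or $4\p^{-1}$. Hence
\[
4b_r^2-\nu\in\tfrac2N\p^{-2}\cap\Q=\tfrac2N\Z .
\]
The denominator of $4b_r^2$ is a square, so $2b_r$ is an integer congruent to $\nu$ modulo $2$. By \eqref{ed} the same holds for the other $2b_j$. Thus $b\in\Lambda$. Now \eqref{P} gives $32NP(b)\in\p^{-1}\cap\Q=\Z$.
\end{proof}

\section{Proofs of the classification results}\label{sec-proof}
In this section $N\ge19$ is prime, $q^CF_b$ is modular, and $K=K(b)$. Each $y_j$ is a unit of $\F$, so some power of $K$ is a unit of $\F$.

\subsection{The leading term}
\begin{lemma}\label{lem-lattice}
If $h_N^+=1$, then $b\in\Lambda$. Thus {\rm(i)} implies {\rm(ii)}.
\end{lemma}
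\begin{proof}
By \eqref{nec}, $\F(K)$ is a real abelian field. So the conjugates of $K$ over $\F$ are among $\pm K$, and $K^2$ is a unit of $\F$. Suppose that $K\notin\F$. Then $\F(K)/\F$ is unramified outside $2$. The inertia field of $N$ in $\F(K)$ is therefore a real quadratic field unramified outside $2$, that is, $\Q(\sqrt2)$. So $K^2$ is twice a square in $\F$. This is impossible, since $2$ is unramified in $\F$.

Thus $K$ is a unit of $\F$, and hence a cyclotomic unit. By Lemma \ref{lem-units}, $e\in\Z^{r+1}+z\rho$ with $z\in\Q$, and $\sum e_m=0$ gives $2z\in\Z$. So \eqref{ed} holds with $\nu=2e_1$, and Lemma \ref{lem-E} applies.
\end{proof}

\begin{lemma}\label{lem-sine}
Assume {\rm(ii)} or {\rm(iii)}. Then either $K=S_k/S_{r+1}$ with $0<k<N$ and $k\equiv r+1\pmod2$, or $r$ is even and $K=1/S_{r+1}$.
\end{lemma}
\begin{proof}
We first show that, for some $k$ with $0\le k\le N$,
\begin{equation}\label{span}
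Ks_{r+1}\in\Q s_k+\Q s_{N-k}.
\end{equation}

Assume (iii). The coefficients of the combination can be taken rational. No terms of $F_b$ cancel, and $4|\lambda|^2\in\Z$. So $16N(C+n^{\rm T}B)$ is an integer and a square modulo $N$ for every $n\in\Z_{\ge0}^r$. A nonconstant affine function modulo $N$ takes all values, so this residue is constant. We may therefore keep only the $\chi_l$ with $l\equiv\pm2k\pmod N$ for one $k$. Now \eqref{span} follows from \eqref{WW}, \eqref{chi} and \eqref{cl}.

Assume (ii). The exponents of $G_b$ lie in $-\frac12|b|^2+\frac r8+\Z$, and those of $F_b-G_b$ lie in $-\frac12|b|^2+\frac12\Z$. Since $4\nmid r$, the function $q^CG_b$ is a linear combination of $q^CF_b$ and its translate by $\tau\mapsto\tau+2$. Hence
\[
\Theta=q^CG_b\,(q)_\infty/(-q)_\infty
\]
has weight $1/2$ on a congruence subgroup. By Lemma \ref{lem-growth} it is holomorphic at the cusps. By \eqref{WW}, \eqref{chi} and $G_b\sim\frac12F_b$,
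\begin{equation}\label{Theta}
\Theta\sim4Ks_{r+1}\sqrt{\frac\pi{N\ve}}\,e^{-\frac{\pi^2}{4N\ve}}.
\end{equation}

Write $\Theta$ as a sum of series $\sum\psi(l)q^{cl^2}$, by the Serre--Stark theorem. After Poisson summation, only those with $cN$ a rational square can produce the exponential in \eqref{Theta}. By Lemma \ref{lem-E}, the exponents of $\Theta$ lie in $\frac1{32N}\Z$. These series therefore add up to $\sum_{l\in\Z}\psi(l)q^{l^2/16N}$, where $\psi$ is even, periodic and rational valued. All exponents of $\Theta$ are congruent modulo $1$, so $\psi$ is supported on $l\equiv\pm2k\pmod N$ for one $k$. Comparing with \eqref{Theta}, we find that $Ks_{r+1}$ is $2N$ times the mean value of $\psi(l)\cos(l\theta/2)$. By \eqref{cl} it has the form $z_1+\sqrt2z_2$ with $z_1,z_2\in\Q s_k+\Q s_{N-k}$. But $K\in\F(s_2)$ by \eqref{ed}, and $\sqrt2\notin\F(s_2)$. So $z_2=0$, which proves \eqref{span}.

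The nontrivial automorphism of $\F(s_2)/\F$ sends $K$ to $\pm K$, and it acts on $s_k$ and $s_{N-k}$ by opposite signs. After renaming $k$, we get $K=zS_k/S_{r+1}$ with $z\in\Q_{>0}$ and $0<k\le N$. Since $K$ is a unit, the valuation at $\p$ gives $k\equiv r+1\pmod2$. Then $z=1$ if $k<N$, and $z=\frac12$ if $k=N$.
\end{proof}

By Lemma \ref{lem-units} and $\sum e_m=0$, the number $K$ determines $e$. There are three possibilities.
\begin{enumerate}
\item[(a)] If $K=S_k/S_{r+1}$ with $k\le r+1$, then $e=\delta_k-\delta_{r+1}$, as for the vectors \eqref{L1}.
\item[(b)] If $K=1/S_{r+1}$, then $e=\frac12\rho-\delta_{r+1}$, as for $b^\pm$ with $r$ even.
\item[(c)] Otherwise $k=N-k_1$, where $1\le k_1\le r-2$ and $k_1\equiv r\pmod2$. By \eqref{tent},
\[
e=d-\delta_{r+1}+\tfrac\nu2\rho,\qquad d=\delta_m-\delta_{k_1}-\dots-\delta_{k_\nu},\qquad m=2k_\nu .
\]
For $k_1=1$ this is the vector $e$ of $b^\pm$, and for $k_1=2$ it is that of $b^\pm-\epsilon_2$.
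\end{enumerate}
In each case Lemma \ref{lem-E} shows that $b\in\Lambda$ and that $e$ determines $b$ up to the sign of $b_r$. Hence $b\in\mathcal L_r$, unless we are in case (c) with $k_1\ge3$.

\subsection{The second term}
\begin{lemma}\label{lem-exclude}
In case {\rm(c)} with $k_1\ge3$, we have $\nu\ge3$ and $N<1600$.
\end{lemma}
\begin{proof}
The rational number $P(b)$ equals $\av{P(b)}$. By Lemma \ref{lem-E},
\[
\av E-E=\tfrac12(\nu-4b_r^2)\big(\av{t_r^2}-t_r^2\big).
\]
Here $t_r^2<2<\av{t_r^2}\le N$, and $4b_r^2\ge1$ if $\nu$ is odd. Hence
\begin{equation}\label{test}
\av E-E\le\nu N/2,\qquad\text{and}\qquad\av E\le E\quad\text{if }\nu=1 .
\end{equation}
Averages of products are estimated below by \eqref{means} and the Cauchy--Schwarz inequality, unless another reason is given. In particular, if $j$ is odd and $j'$ is even, then $|\av{t_jt_{j'}}|$ and $|\av{t_j/s_{j'}}|$ are less than $0.6N$.

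(1) \emph{The case $\nu=1$.} Put $k=k_1$. Since $2t_kt_{2k}=t_k^2-1$ and $t_k-t_{2k}=1/s_{2k}$, formula \eqref{E} becomes
\[
E-g_{k,2k}=kt_k^2-\begin{cases}2t_1/s_{2k},&k\text{ odd},\\4t_2/s_{2k},&k\text{ even}.\end{cases}
\]
This is negative, because $kt_k<2t_2<t_1$ and $t_k<2/s_{2k}$. Its average, however, is positive. It exceeds $3N-1.2N$ for odd $k$, and $2(N-2)-\frac43N$ for even $k\ge6$. For $k=4$ we use $4t_2/s_8=1/s_2^2+2/s_{N-4}$, and find that it is at least $N-3-2\sqrt{N+1}$. This contradicts \eqref{test}.

(2) \emph{An upper bound for $E$.} We claim that
\begin{equation}\label{upper}
E\le2h(\nu)+2 .
\end{equation}
For $1\le a\le r+1$, the numbers $\xi_a=t_1-at_a$ are nonnegative and increasing. The numbers $\zeta_a=(1-2a/N)t_a$ are decreasing, and they are positive for $a\le r$. Put $\Phi(a,a')=\xi_{\min(a,a')}\zeta_{\max(a,a')}$. As $g_{aa'}t_at_{a'}=(t_1-\xi_a)\zeta_{a'}$ for $a\le a'$, the three middle terms of \eqref{E} add up to
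\[
-\frac{2t_1}N\sum_au_a\,at_a-\sum_{i\ne j}\Phi(k_i,k_j)-2\sum_i\big(\Phi(k_i,k_i)-\Phi(k_i,m)\big).
\]
The last two sums are nonnegative. Since $h\ge0$ on $\Z$ and $h(1-\nu)=h(\nu)$, partial summation gives $\sum u_a\,at_a\ge h(\nu)(r+1)t_{r+1}$. So the first four terms of \eqref{E} add up to at most $h(\nu)t_1(t_r-t_{r+1})=2h(\nu)$.

In the last term, the $j$th smallest odd $k_i$ has $v_{k_i}=2j-2\nu\le0$. The even indices contribute $2t(t_{k_1}-t_m)\le2$ if $k_1$ is even and less than $m$, and they contribute $0$ otherwise. This proves \eqref{upper}.

(3) \emph{The case $\nu=2$.} Put $k=k_1$ and $k'=N-2k$, so that $m=2k'$. Then
\[
k'\equiv1\!\!\pmod4,\qquad5\le k'\le(N+1)/4,\qquad k\ge(3N-1)/8\ge7N/19 .
\]
Formula \eqref{E} reads
\begin{align*}
E={}&\big(2t_1t_r+k't_{k'}^2+g_{k'm}+2g_{k'k}t_{k'}t_k\big)+2t_k(g_{kk}t_k-g_{km}t_m)\\
&-(2t_1/s_m+2t\,t_{k'})-R,
\end{align*}
where
\[
R=\begin{cases}2t_1t_k,&m<k,\\4t_1t_k-2t_1t_m-(1+(-1)^r)\,t\,(t_k-t_m),&m>k.\end{cases}
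\]
By \eqref{pos} and $g_{k'm}>-1$, the first group has average greater than $k'N$. As $|g_{km}|\le g_{kk}=kk'/N$, the second has nonnegative average. For odd $r$ this average is at least $0.8g_{kk}N>1.47N$. The third has average at most $2.4N$.

If $r$ is odd, \eqref{hardy} gives $\av{t_1t_k}\le N/3$, so $\av R<2.54N$. If $r$ is even and $m<k$, then $\av R<1.2N$. If $r$ is even and $m>k$, then $\av R<4.94N$; in this case $k'>N/5$ and $N\ge29$, so $k'\ge9$. In all cases
\[
\av E>1.4N>N+6,
\]
which contradicts \eqref{test} and \eqref{upper}.

(4) \emph{The case $\nu\ge3$.} The matrix $(g_{aa'})_{a,a'\le r}$ is positive definite, being the covariance of a Brownian bridge on $[0,N/2]$. Also $g_{a,r+1}=-g_{ar}$ for $a\le r$. With $m'=\min(m,r)$, it follows that in every real embedding of $\F$,
\[
X(d)-\sum_ag_{aa}d_at_a^2\ge\sum_ig_{k_ik_i}t_{k_i}^2-g_{m'm'}t_m^2 .
\]
Now $k_\nu$ is odd, $m$ is even, and $g_{m'm'}\le2g_{k_\nu k_\nu}$. So on average the term $i=\nu$ outweighs the negative term. For $i\le\nu-2$ we have $N/4<k_i<3N/8$, and hence $g_{k_ik_i}\ge3N/32$. Moreover $\sum|u_a|\le\nu(\nu+3)$ and $\sum|v_a|\le\nu(\nu-1)+4$. Together with \eqref{pos} this gives
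\[
\av E\ge(\nu-2)N(N-2)/32-(2\nu^2+2\nu+4)N .
\]
Since $\nu<1+\log_2N$, for $N>1600$ the inequalities \eqref{test} and \eqref{upper} give $\av E\le\nu N$. Then
\[
\frac{N-2}{32}\le\frac{2\nu^2+3\nu+4}{\nu-2}\le2\nu+25<2\log_2N+27,
\]
which is false for $N>1600$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Lemmas \ref{lem-lattice}--\ref{lem-exclude}, a vector outside $\mathcal L_r$ belongs to case (c) with $\nu\ge3$, and $N<1600$. The condition $\nu\ge3$ means that $2k_1>r+1$ and $2(N-2k_1)>r+1$. There are $\kappa(r)$ such values of $k_1$, and each gives at most two vectors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-9} and Corollary \ref{cor}]
We have $h_N^+=1$ for all primes $N\le151$ \cite{Miller}; the case $N=19$ is classical. As $\kappa(9)=0$, Theorem \ref{thm-9} follows.

In the corollary, the number of nonzero vectors is at most $|\mathcal L_r|-1+2\kappa(r)$. By $\kappa(r)<(r+7)/8$, this is less than $r-1$ for odd $r\ge17$ and for even $r\ge28$. The remaining ranks are $r=9,11,15,20,26$, where the bound equals $6,9,13,18,23$, respectively.
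\end{proof}

\end{document}
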